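\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ini}{in}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
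\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title[Classification and Characters]{Equivariant Hilbert Series: Classification and Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel proved that a finitely generated graded $\OI$- or $\FI$-module over a noetherian polynomial algebra has a rational equivariant Hilbert series, and he restricted the form of its denominator. Here the series that occur for $\OI$-modules are determined completely. In particular, the irreducible factors of the denominators are classified. For $\FI$-modules, the theorem is lifted from dimensions to characters: one finite formula gives the graded trace of every permutation in all large widths. It is derived from an explicit basis of a localized Grothendieck group. As a consequence, the stable isotypic Hilbert series of every non-zero homogeneous symmetric ideal of $K[x_1,x_2,\ldots]$ are rational in characteristic zero. Finally, a chain of symmetric ideals is constructed for which neither the regularity nor the projective dimension is eventually linear. This disproves conjectures of Le, Nagel, Nguyen and R\"omer, and of Nagel.
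\end{abstract}

\maketitle

\section{Introduction}

Representation stability \cite{CEF} concerns compatible representations of the symmetric groups $S_n$, and equivariant commutative algebra concerns compatible ideals in growing polynomial rings. The $\FI$- and $\OI$-modules of Nagel and R\"omer \cite{NR2} cover both situations. Let $R=K[x_1,\ldots,x_c]$ be a standard graded polynomial ring over a field, and put $\Pb_n=R^{\otimes n}$. An $\FI$-module over $\Pb$ is a sequence of $\Pb_n$-modules $\M_n$ that are linked by all injections of finite sets. For an $\OI$-module, only increasing injections are used. For example, if $c=2$, the coordinate rings of the varieties of $2\times n$ matrices of rank at most one form an $\FI$-module.

The equivariant Hilbert series of a graded module $\M$ is
\[
H_\M(s,t)=\sum_{n\ge0,\ j\in\Z}\dim_K[\M_n]_j\,s^nt^j .
\]
Extending results for ideals \cite{NR1,KLS}, Nagel \cite[Theorem 1.1]{Na} showed that
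\begin{equation}\label{eq:nagel}
H_\M(s,t)=\frac{g(s,t)}{(1-t)^a\prod_{j=1}^b[(1-t)^{c_j}-sf_j(t)]}
\end{equation}
if $\M$ is finitely generated in non-negative degrees. Here $g$ and the $f_j$ are integer polynomials with $f_j(0)=1$ and $f_j(1)>0$. The possible factors were determined for $c=1$ \cite[Corollary 5.13 and Remark 4.11]{Na}. We strengthen this theorem in two directions.

First, we replace \eqref{eq:nagel} by a necessary and sufficient condition. Let $\cH$ be the set of Hilbert series of graded quotients of $R$, including $0$. Macaulay's theorem describes $\cH$ explicitly.

\begin{thm}\label{thm:classification}
A formal series is the equivariant Hilbert series of a finitely generated graded $\OI$-module over $\Pb$ if and only if it is a finite sum of series
\begin{equation}\label{eq:block}
\frac{s^d\,t^l}{(1-t)^e\prod_{i=0}^d[1-s\,h_i(t)]},
\end{equation}
where $d,e,l$ are integers with $d\ge0$ and $0\le e\le cd$, and $h_0,\ldots,h_d\in\cH$.
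\end{thm}

This determines the irreducible factors of the denominators for every $c$, for $\OI$- and for $\FI$-modules (see Corollary~\ref{cor:denominators}). For instance, \eqref{eq:nagel} permits the factor $1-s(1+t^2)$, but it never occurs.

Second, if $\M$ is an $\FI$-module, then $S_n$ acts on $\M_n$, and $H_\M$ records only the trace of the identity. Write $\chi_\M(\sigma;t)$ for the graded trace of $\sigma\in S_n$ on $\M_n$. In positive characteristic we use Brauer characters, and then $\sigma$ is assumed to have order prime to the characteristic. Let $X_k(\sigma)$ be the number of $k$-cycles of $\sigma$.

\begin{thm}\label{thm:characters}
Let $\M$ be a finitely generated graded $\FI$-module over $\Pb$. There are non-zero $h_1,\ldots,h_b\in\cH$ and functions $q_1,\ldots,q_b$ such that, for all $n\gg0$ and all $\sigma\in S_n$,
\[
\chi_\M(\sigma;t)=\sum_{j=1}^b q_j(\sigma)\prod_{k\ge1}h_j(t^k)^{X_k(\sigma)} .
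\]
Each $q_j$ is a polynomial over $\Q(t)$, independent of $n$, in finitely many of the functions $X_k$ and $\sum_{k\ge1}k^rg(t^k)X_k$, where $r\ge1$ and $g\in\Q(t)$.
\end{thm}

Taking $\sigma$ to be the identity recovers the rationality of $H_\M$. For the matrices of rank at most one, $[\M_n]_j\cong\Sym^j(K^2)\otimes\Sym^j(K^n)$, and the formula reads
\[
\chi_\M(\sigma;t)=\Big(1+\sum_{k}\frac{kt^k}{1-t^k}X_k\Big)\prod_k(1-t^k)^{-X_k}.
\]
If $\M$ is $\Z^c$-graded, the functions $X_k$ alone suffice (see Theorem~\ref{thm:multigraded}). Behind this lies an explicit basis of the Grothendieck group of $\Z^c$-graded $\FI$-modules over $\Q(t_1,\ldots,t_c)$ (see Corollary~\ref{cor:basis}).

Character formulas were known in related settings. For $\FI$-modules over a field of characteristic zero there are the character polynomials of \cite{CEF}. Sam and Snowden \cite{SS2,SS3} computed Grothendieck groups and characters of modules over twisted commutative algebras that are finitely generated in degree one, also in characteristic zero. There every $\M_n$ is finite-dimensional. Their results were the model for Theorem~\ref{thm:characters}. Nagpal, Snowden and Yu \cite{NSY} found the Grothendieck group of symmetric modules over $K[x_1,x_2,\ldots]/(x_1^a,x_2^a,\ldots)$. Our result needs no nilpotence and allows any $c$ and any field, but it concerns graded modules and a localized group. Breloer and Riener \cite{BR} proved that the stable isotypic Hilbert series of a symmetric ideal of $K[x_1,x_2,\ldots]$ are rational if the ideal satisfies a support condition. We show that it is enough for the ideal to be non-zero (see Corollary~\ref{cor:isotypic}).

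It has been conjectured that the regularity and the projective dimension of $\M_n$ are eventually linear in $n$. See \cite[Conjecture 1.1]{LNNR1} and \cite[Conjecture 1.3]{LNNR2} for ideals and \cite[Conjectures 7.4 and 7.6]{Na} for modules. This is true for symmetric monomial ideals with $c=1$ \cite{Mu,Ra} and for edge ideals; see \cite{HKL} for a recent account, in which the conjectures are listed as open. We show that they fail (see Theorem~\ref{thm:example} for the exact values).

\begin{thm}\label{thm:intro-example}
For $K=\C$ and suitable $c$, there is a graded $\FI$-ideal $\Ib\subset\Pb$ such that neither $\reg\Ib_n$ nor $\pd\Ib_n$ is eventually a linear function of $n$.
\end{thm}

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and known results. In Section~\ref{sec:monomial} we prove Theorem~\ref{thm:classification}. Section~\ref{sec:decomposition} contains the central step, a decomposition of $\FI$-modules in the Grothendieck group. We deduce Theorem~\ref{thm:characters} from it in Section~\ref{sec:characters}. Theorem~\ref{thm:intro-example} is established in Section~\ref{sec:betti}, and Section~\ref{sec:concluding} lists some questions.

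\section{Modules, Hilbert Series and Characters}\label{sec:prelim}

We fix a field $K$ and an integer $c\ge1$, and we put $[n]=\{1,\ldots,n\}$. For a finite set $S$, let $\Pb_S=R^{\otimes S}$. If $u\in R$ and $y\in S$, then $u(y)\in\Pb_S$ denotes $u$ placed in the factor $y$. An injection $\eps\colon S\to T$ induces a ring map $\eps_*\colon\Pb_S\to\Pb_T$.

An \emph{$\FI$-module} over $\Pb$ is a functor $S\mapsto\M_S$ from finite sets and injections to vector spaces, where $\M_S$ is a $\Pb_S$-module and $\eps_*(fv)=\eps_*(f)\eps_*(v)$. Using totally ordered sets and increasing injections instead, one obtains \emph{$\OI$-modules}. Elements of $\M_n=\M_{[n]}$ have \emph{width} $n$. In a graded module the maps $\eps_*$ preserve degrees. The free module $\Fb^d$ is given by $\Fb^d_n=\bigoplus_\pi\Pb_ne_\pi$, where $\pi$ runs over the morphisms $[d]\to[n]$ and $\deg e_\pi=0$. Its \emph{monomials} are the products of a monomial of $\Pb_n$ and some $e_\pi$.

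We use the following results.
\begin{itemize}
\item[(A)] Submodules of finitely generated $\OI$- or $\FI$-modules over $\Pb$ are finitely generated. A finitely generated $\FI$-module is also finitely generated as an $\OI$-module \cite[Section 6 and Remark 3.17]{NR2}.
\item[(B)] A finitely generated graded $\OI$-module has the same equivariant Hilbert series as a finite direct sum of degree shifts of modules $\Fb^d/\Nb$, where $\Nb$ is generated by finitely many monomials \cite[Theorem 5.6 and Corollary 5.8]{Na}.
\end{itemize}

Throughout, characters are evaluated only at permutations whose order is invertible in $K$. We write $\chi_D$ for the character of a finite-dimensional $KS_n$-module $D$, meaning the Brauer character if $\operatorname{char}K>0$. These characters take integer values and are additive in exact sequences. The irreducible ones form a basis of the class functions on such permutations.

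The ring $\Pb_n$ has a $\Z^c$-grading in which $x_i(y)$ has the $i$-th unit vector as its degree. Put $\tb=(t_1,\ldots,t_c)$ and $\tb^k=(t_1^k,\ldots,t_c^k)$ for $k\ge1$. By an \emph{equivariant $\Pb_n$-module} we mean a finitely generated $\Z^c$-graded $\Pb_n$-module $V$ with a compatible $S_n$-action. Its character is
\[
\chi_V(\sigma;\tb)=\sum_{a\in\Z^c}\chi_{[V]_a}(\sigma)\,\tb^a .
\]
Grothendieck groups of $\Z^c$-graded objects are $\Z[\tb^{\pm1}]$-modules via $\tb^a[V]=[V(-a)]$. We regard a $KS_n$-module as an equivariant $\Pb_n$-module that is concentrated in degree zero.

\begin{lem}\label{lem:koszul}
\begin{itemize}
\item[(a)] If $V$ is an equivariant $\Pb_n$-module, then $\chi_V(\sigma;\tb)\prod_{i,k}(1-t_i^k)^{X_k(\sigma)}$ is a Laurent polynomial.
\item[(b)] After extending scalars to $\Q(\tb)$, the Grothendieck group of equivariant $\Pb_n$-modules is spanned by the irreducible $KS_n$-modules.
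\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be the span of the variables of $\Pb_n$. The class $\lambda=\sum_i(-1)^i[\bigwedge^iE]$ has the character $\prod_{i,k}(1-t_i^k)^{X_k}$. The Koszul complex gives
\[
\lambda\cdot[V]=\sum_i(-1)^i[\Tor_i^{\Pb_n}(V,K)],
\]
and the modules on the right are finite-dimensional. This proves (a). The character of $\lambda$ vanishes nowhere, so $\lambda$ is a unit of the representation ring of $KS_n$ tensored with $\Q(\tb)$. The span of the $KS_n$-modules is a module over this ring, and (b) follows.
\end{proof}

\section{Monomial Submodules and Denominators}\label{sec:monomial}

In this section we prove Theorem~\ref{thm:classification}. As in \cite{KLS,Na}, monomials are encoded by words. We use an automaton whose only cycles are loops, a device taken from the theory of ordered languages of Sam and Snowden \cite{SS1}. The additional idea is to read a whole monomial of $R$ as one letter. The loops at a state then form a basis of a quotient of $R$.

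\begin{prop}\label{prop:monomial}
If $\Nb$ is a submodule of the $\OI$-module $\Fb^d$ that is generated by finitely many monomials, then $H_{\Fb^d/\Nb}$ is a finite sum of series of the form \eqref{eq:block}.
\end{prop}

\begin{proof}
A \emph{letter} is a pair $(u,\kappa)$, where $u$ is a monomial of $R$ and $\kappa\in\{0,1\}$. It has weight $st^{\deg u}$, and it is \emph{marked} if $\kappa=1$. Write $(u,\kappa)\le(u',\kappa')$ if $u$ divides $u'$ and $\kappa=\kappa'$. A word $g$ \emph{embeds} in a word $w$ if some subsequence of $w$ of length $|g|$ is letterwise $\ge g$.

Encode the monomial $u_1(1)\cdots u_n(n)e_\pi$ by the word $(u_1,\kappa_1)\cdots(u_n,\kappa_n)$ whose marked positions form the image of $\pi$. This identifies the monomials of $\Fb^d$ with the words having exactly $d$ marked letters. An embedding between two such words maps the marked positions onto the marked positions. Hence, if $g_1,\ldots,g_r$ encode the generators of $\Nb$, such a word belongs to $\Nb$ if and only if some $g_j$ embeds in it.

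The \emph{state} of an arbitrary word $w$ is $p=(p_0,\ldots,p_r)$, where $p_0$ is the number of marked letters of $w$ and, for $j\ge1$, $p_j$ is the length of the longest prefix of $g_j$ that embeds in $w$. Appending a letter $y$ raises $p_0$ by one if $y$ is marked. It raises $p_j$ by one if $p_j<|g_j|$ and the $(p_j+1)$-st letter of $g_j$ is $\le y$. All other entries are unchanged. So the new state depends only on $p$ and $y$.

Call $p$ \emph{admissible} if $p_0\le d$ and $p_j<|g_j|$ for all $j\ge1$. The monomials outside $\Nb$ are the words whose state is admissible and has $p_0=d$. The prefixes of such a word pass through a strictly increasing chain of admissible states
\[
0=p^{(0)}<p^{(1)}<\cdots<p^{(m)},
\]
and there are only finitely many such chains. The words with a given chain are precisely the products
\[
v_0y_1v_1\cdots y_mv_m,
\]
where $v_i$ is any word in the letters that fix $p^{(i)}$ and $y_i$ is any letter that moves $p^{(i-1)}$ to $p^{(i)}$. This factorization is unique.

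For an admissible state $p$, let $J_p\subset R$ be generated by the monomials $u$ such that $(u,0)$ is the $(p_j+1)$-st letter of $g_j$ for some $j$. The letters that fix $p$ are the $(u,0)$ with $u\notin J_p$. Thus the words $v_i$ have the generating function $1/(1-sh_i(t))$, where $h_i\in\cH$ is the Hilbert series of $R/J_{p^{(i)}}$.

Finally, let $B$ bound all exponents in $g_1,\ldots,g_r$. The action of a letter $(x_1^{a_1}\cdots x_c^{a_c},\kappa)$ on states depends only on $\kappa$ and the numbers $\min(a_i,B)$. These data divide the letters into finitely many classes. Each class has a generating function $st^l/(1-t)^e$ with $0\le e\le c$. The possible letters $y_i$ form a union of classes. Summing over all chains and all choices of classes proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Necessity follows from (B) and Proposition~\ref{prop:monomial}. For sufficiency, direct sums and degree shifts reduce us to realizing \eqref{eq:block} with $l=0$.

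Choose graded quotients $A_0,\ldots,A_d$ of $R$ with Hilbert series $h_0,\ldots,h_d$. Write $e=e_1+\cdots+e_d$ with $0\le e_i\le c$, and put $B_i=R/(x_{e_i+1},\ldots,x_c)$. For an increasing map $\pi\colon[d]\to[n]$, set $\pi(0)=0$ and $\pi(d+1)=n+1$. Define $C_{\pi,j}=B_i$ if $j=\pi(i)$, and $C_{\pi,j}=A_i$ if $\pi(i)<j<\pi(i+1)$. Since $C_{\eps\circ\pi,\eps(j)}=C_{\pi,j}$ for each increasing map $\eps$, the modules
\[
\M_n=\bigoplus_\pi C_{\pi,1}\otimes\cdots\otimes C_{\pi,n}
\]
form a quotient of $\Fb^d$. Its equivariant Hilbert series is \eqref{eq:block}.
\end{proof}

\begin{cor}\label{cor:denominators}
Let $F\in\Q[s,t]$ be irreducible of positive degree in $s$. Then $F$ divides the reduced denominator of $H_\M$ for some finitely generated graded $\OI$-module $\M$ if and only if, up to a scalar,
\[
F=(1-t)^a-sf(t)\quad\text{with } f(1)\ne0 \text{ and } f(t)/(1-t)^a\in\cH .
\]
The same is true for $\FI$-modules.
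\end{cor}

\begin{proof}
These polynomials are irreducible, as they are linear in $s$ with coprime coefficients. So necessity follows from Theorem~\ref{thm:classification} and (A). Conversely, if a quotient $A$ of $R$ has Hilbert series $h$, then the $\FI$-module $n\mapsto A^{\otimes n}$ has the series $1/(1-sh)$, as in \cite[Example 7.3]{NR1}.
\end{proof}

\section{Decompositions of $\FI$-modules}\label{sec:decomposition}

Passing to a monomial submodule destroys the action of $S_n$, so characters require a different method. Our goal is a small spanning set of the Grothendieck group. The strategy is an elementary substitute for the stratification by rank in \cite{SS2}, combined with localization for a torus action.

In this section, graded means $\Z^c$-graded. Let $\cM$ be the category of finitely generated graded $\FI$-modules over $\Pb$. It is abelian by (A). Put
\[
\cG=K_0(\cM)\otimes_{\Z[\tb^{\pm1}]}\Q(\tb).
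\]

For a finite set $Y$, the \emph{shift} $\Sigma_Y\M$ is the $\FI$-module $S\mapsto\M_{Y\sqcup S}$. It need not be finitely generated. For $f\in\Pb_Y$ and $v\in\M_S$, let $f*v\in\M_{Y\sqcup S}$ be $f$ times the image of $v$. Note that $f*(g*v)=(f\otimes g)*v$. The rule $v\mapsto f*v$ defines a homomorphism
\[
\mu_f\colon\M\to\Sigma_Y\M .
\]

\begin{defn}
An element $f\in\Pb_Y$ \emph{kills} $\M$ if $\mu_f=0$.
\end{defn}

The elements that kill $\M$ form an $\FI$-ideal of $\Pb$. They also kill all subquotients and shifts of $\M$. The module $\ker\mu_f$ is killed by $f$. If $f\otimes g$ kills $\M$, then $g$ kills $\M/\ker\mu_f$.

Let $J\subset R=\Pb_1$ be a monomial ideal, possibly $0$ or $R$, and put $A=R/J$. Denote by $\cM_J$ the class of modules in $\cM$ that are killed by $J$. Thus $\cM_0=\cM$. Let $\cG_{>J}\subset\cG$ be the span of the classes of all modules in $\cM_{J'}$, where $J'$ runs over the monomial ideals with $J'\supsetneq J$.

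For an equivariant $\Pb_d$-module $V$, define $\Ind_J(V)\in\cM_J$ by
\[
\Ind_J(V)_S=\bigoplus_{T\subset S,\ |T|=d}V_T\otimes A^{\otimes(S\setminus T)} .
\]
Here $V_T$ is $V$ transported along a bijection $[d]\to T$, and injections insert $1\in A$ in the new factors. This module is generated by $V$, and the functor $\Ind_J$ is exact. If $\M\in\cM_J$, the operation $*$ gives a homomorphism $\Ind_J(\M_d)\to\M$ that is the identity in width $d$.

For a sequence $u=(u_1,\ldots,u_r)$ of monomials of $R$ and an ordered set $Y=\{y_1,\ldots,y_r\}$, put
\[
\Delta_u=\Delta_u(Y)=\det\big(u_i(y_j)\big)\in\Pb_Y .
\]
It is homogeneous of degree $\sum_i\deg u_i$. We begin with a form of Cramer's rule. Discriminants play a similar role for symmetric ideals in \cite{NS}.

\begin{lem}\label{lem:cramer}
Let $W$ be a vector space, and let $\mathbf C$ be an $\FI$-submodule of $Y\mapsto W\otimes A^{\otimes Y}$ over $\Pb$. If
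\[
\sum_{i\in[r]^k}w_i\otimes u_{i_1}\otimes\cdots\otimes u_{i_k}\in\mathbf C_k,
\]
then $w_i\otimes\Delta_u^{\otimes k}\in\mathbf C_{kr}$ for every $i\in[r]^k$.
\end{lem}

\begin{proof}
Suppose $\sum_jz_j\otimes u_j(y)\in\mathbf C_{Z\sqcup\{y\}}$ with $z_j\in W\otimes A^{\otimes Z}$. Sending $y$ to $y_l$ gives $\sum_jz_j\otimes u_j(y_l)\in\mathbf C_{Z\sqcup Y}$ for $l=1,\ldots,r$. Multiplying by the adjugate of the matrix $(u_j(y_l))$ shows that $z_j\otimes\Delta_u(Y)\in\mathbf C_{Z\sqcup Y}$ for each $j$. Now apply this to the $k$ tensor factors in turn.
\end{proof}

The next result is where the $\Z^c$-grading is needed, since distinct monomials of $R$ have distinct degrees.

\begin{prop}\label{prop:torsion}
Let $u_1,\ldots,u_r$ be distinct monomials outside $J$. If $\M\in\cM_J$ is killed by $\Delta_u^{\otimes k}$ for some $k\ge1$, then $[\M]\in\cG_{>J}$.
\end{prop}

\begin{proof}
The module $\M$ has a finite filtration whose factors are killed by $\Delta_u$. So we may assume $k=1$. We use induction on $r$. If $r=1$, then $\M\in\cM_{J+(u_1)}$.

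Let $r\ge2$, and put
\[
\delta=\Delta_{(u_1,\ldots,u_{r-2},u_{r-1})},\qquad \delta'=\Delta_{(u_1,\ldots,u_{r-2},u_r)} .
\]
By induction, each module in $\cM_J$ that is killed by $\delta$ or by $\delta'$ has its class in $\cG_{>J}$.

Take disjoint ordered sets $Y,Y'$ of size $r-1$. We claim that
\begin{equation}\label{eq:exchange}
\delta(Y')\delta'(Y)-\delta'(Y')\delta(Y)\quad\text{kills }\M .
\end{equation}
For $y\in Y$, expansion along the last column gives $\Delta_u(Y',y)=\sum_iz_iu_i(y)$. The cofactors $z_i\in\Pb_{Y'}$ do not depend on $y$, and $z_r=\delta(Y')$, $z_{r-1}=-\delta'(Y')$. Consider the square matrix with columns indexed by $y\in Y$ whose rows are $u_1(y),\ldots,u_{r-2}(y)$ and $\sum_iz_iu_i(y)$. Its determinant is $z_r\delta'(Y)+z_{r-1}\delta(Y)$. Every entry of its last row kills $\M$. This proves \eqref{eq:exchange}.

The submodules $\Nb=\mu_\delta(\M)$ and $\Nb'=\mu_{\delta'}(\M)$ of $\Sigma_Y\M$ belong to $\cM_J$. The kernels of $\mu_\delta$ and $\mu_{\delta'}$ are killed by $\delta$ and $\delta'$, respectively. Hence, modulo $\cG_{>J}$,
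\[
[\Nb]\equiv\tb^{\deg\delta}[\M],\qquad[\Nb']\equiv\tb^{\deg\delta'}[\M].
\]
By \eqref{eq:exchange}, each $v\in\M_S$ satisfies
\[
\delta'(Y')*\mu_\delta(v)=\mu_{\delta'}\big(\delta(Y')*v\big)\in\Nb' .
\]
Thus $\delta'$ kills $\Nb/(\Nb\cap\Nb')$. In the same way, $\delta$ kills $\Nb'/(\Nb\cap\Nb')$. It follows that $[\Nb]\equiv[\Nb']$, that is,
\[
(\tb^{\deg\delta}-\tb^{\deg\delta'})[\M]\in\cG_{>J}.
\]
Since $u_{r-1}\ne u_r$, the scalar on the left is not zero.
\end{proof}

We now treat arbitrary modules in $\cM_J$. Lowering the width of generators by shifting is a familiar technique for $\FI$-modules over a field (see \cite{Nag}).

\begin{prop}\label{prop:generic}
Let $\mathcal S\subset\cG$ be spanned by $\cG_{>J}$ and all classes $[\Ind_J(V)]$. Then $[\M]\in\mathcal S$ for every $\M\in\cM_J$.
\end{prop}

\begin{proof}
We prove the following statement by induction on $d\ge0$.
\begin{itemize}
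\item[$(*_d)$] If $W$ is an equivariant $\Pb_d$-module and $\Nb\subset\Ind_J(W)$ is a graded submodule, then $[\Nb]\in\mathcal S$.
\end{itemize}

\emph{Step 1.} Assume $(*_e)$ for all $e<d$. Let $\mathbf L$ be a graded $\FI$-module, not necessarily finitely generated, that is killed by $J$ and generated in widths less than $d$. We claim that each finitely generated graded subquotient of $\mathbf L$ has its class in $\mathcal S$.

Indeed, it is a subquotient of a submodule of $\mathbf L$ generated by finitely many homogeneous elements of width less than $d$. Hence it is a subquotient of a finite direct sum of modules $\Ind_J(W_e)$ with $e<d$. Its class is the difference of the classes of two submodules of this sum. Each of these has a finite filtration whose factors are submodules of the summands. The claim follows. Taking $\mathbf L=\M$ also shows that the statements $(*_d)$ imply the proposition.

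\emph{Step 2.} We turn to $(*_d)$. If $J=R$, then $\Nb=\Ind_J(\Nb_d)$, so assume $J\ne R$. For a finite set $Y$, let
\[
\mathbf C_Y\subset W\otimes A^{\otimes Y}
\]
be the projection of $\Nb_{Y\sqcup[d]}$ to the summand with $T=[d]$. These spaces form an $\FI$-submodule as in Lemma~\ref{lem:cramer}. They are graded and stable under $\Pb_d$ and $S_d$.

Expand all elements of all $\mathbf C_Y$ in the monomial bases of the spaces $A^{\otimes Y}$. Let $V\subset W$ be the span of the resulting coefficients. Then $V$ is an equivariant $\Pb_d$-submodule of $W$. As $\Nb$ is stable under permutations, we have $\Nb\subset\Ind_J(V)$.

Finitely many of the coefficients generate $V$ over $\Pb_d$. After inserting factors $1$, we may assume that they come from elements of one $\mathbf C_k$ with $k\ge1$. Let $u=(u_1,\ldots,u_r)$ be a non-empty list of distinct monomials outside $J$ that includes all tensor factors of the monomials in these elements. Put $\theta=\Delta_u^{\otimes k}\in\Pb_Y$, where $|Y|=kr$. Lemma~\ref{lem:cramer} gives
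\begin{equation}\label{eq:theta}
V\otimes\theta\subset\mathbf C_Y .
\end{equation}

\emph{Step 3.} It remains to show that $\mathbf Q=\Ind_J(V)/\Nb$ has its class in $\mathcal S$. Consider $\mu_\theta\colon\mathbf Q\to\Sigma_Y\mathbf Q$. Its kernel is killed by $\theta$, so the class of the kernel lies in $\cG_{>J}$ by Proposition~\ref{prop:torsion}.

Let $\mathbf L\subset\Sigma_Y\Ind_J(W)$ be the submodule formed by the summands with $T\cap Y\ne\emptyset$. It is killed by $J$. The summand of $\mathbf L_S$ indexed by $T$ is generated by elements of $\mathbf L_{T\cap S}$, so $\mathbf L$ is generated in widths less than $d$. (If $d=0$, then $\mathbf L=0$.)

The only $d$-element subset of $Y\sqcup[d]$ that is disjoint from $Y$ is $[d]$. Therefore \eqref{eq:theta} says that
\[
\theta*v\in\Nb_{Y\sqcup[d]}+\mathbf L_{[d]}\quad\text{for all }v\in V .
\]
Since $V$ generates $\mathbf Q$, the image $\mu_\theta(\mathbf Q)$ is a finitely generated graded submodule of $(\Sigma_Y\Nb+\mathbf L)/\Sigma_Y\Nb$, which is a quotient of $\mathbf L$. By Step 1, its class is in $\mathcal S$. Hence $[\mathbf Q]\in\mathcal S$, and so $[\Nb]=[\Ind_J(V)]-[\mathbf Q]\in\mathcal S$.
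\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{thm:span}
If $\M\in\cM_J$, then $[\M]$ is a $\Q(\tb)$-linear combination of classes $[\Ind_{J'}(D)]$, where $J'\supset J$ is a monomial ideal and $D$ is an irreducible $KS_d$-module for some $d\ge0$.
\end{thm}

\begin{proof}
By noetherian induction, we may assume the statement for all monomial ideals that properly contain $J$. Proposition~\ref{prop:generic} reduces it to the modules $\Ind_J(V)$. For these it follows from Lemma~\ref{lem:koszul}(b) and the exactness of $\Ind_J$.
\end{proof}

\section{Characters of Finitely Generated $\FI$-modules}\label{sec:characters}

We first read off the characters of $\Z^c$-graded modules from Theorem~\ref{thm:span}. A degeneration and a limit argument then give Theorem~\ref{thm:characters}.

For $\M\in\cM$ and $\sigma\in S_n$, put $\chi_\M(\sigma;\tb)=\chi_{\M_n}(\sigma;\tb)$. By Lemma~\ref{lem:koszul}(a), this defines a linear map $\cG\to\Q(\tb)$ for each $\sigma$. Write $H_J(\tb)$ for the $\Z^c$-graded Hilbert series of $R/J$.

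\begin{thm}\label{thm:multigraded}
For each $\M\in\cM$ there are an integer $m$, finitely many proper monomial ideals $J\subset R$, and polynomials $q_J\in\Q(\tb)[X_1,\ldots,X_m]$ such that, for all $n>m$ and $\sigma\in S_n$,
\begin{equation}\label{eq:multigraded}
\chi_\M(\sigma;\tb)=\sum_Jq_J(\sigma)\prod_{k\ge1}H_J(\tb^k)^{X_k(\sigma)} .
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:span}, it suffices to consider $\M=\Ind_J(D)$ for a $KS_d$-module $D$. If $J=R$, this module vanishes in all widths other than $d$.

Let $J\ne R$. Only the summands with $\sigma(T)=T$ contribute to the character. Such a set $T$ is a union of cycles of $\sigma$. A tensor power of $R/J$ is a permutation module on its monomials, so each $k$-cycle outside $T$ contributes a factor $H_J(\tb^k)$. This gives \eqref{eq:multigraded} with a single term, where
\begin{equation}\label{eq:induced}
q_J=\sum_\nu\chi_D(\nu)\prod_k\binom{X_k}{\nu_k}H_J(\tb^k)^{-\nu_k}.
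\end{equation}
Here $\nu$ runs over the cycle types in $S_d$ of order invertible in $K$, and $\nu_k$ is the number of $k$-cycles of $\nu$.
\end{proof}

\begin{cor}\label{cor:basis}
The classes $[\Ind_J(D)]$, where $J$ is a monomial ideal of $R$ and $D$ is an irreducible $KS_d$-module with $d\ge0$, form a basis of $\cG$. Two modules in $\cM$ have the same class in $\cG$ if and only if they have the same characters in all widths.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:span}, it is enough to show that the characters of these modules are linearly independent. Suppose a linear combination vanishes, and write it in the form \eqref{eq:multigraded} for large $n$. Fix the values of $X_k$ for $k\ge2$ and let $X_1$ grow. The $H_J$ are distinct and non-zero, so the sequences $x\mapsto x^iH_J^x$ are linearly independent over $\Q(\tb)$, even for $x\gg0$. Hence each $q_J$ is the zero polynomial.

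The products $\prod_k\binom{X_k}{\nu_k}$ are linearly independent, and so are the irreducible characters of each $S_d$. By \eqref{eq:induced}, all coefficients with $J\ne R$ vanish. The remaining ones vanish because $\Ind_R(D)$ is $D$, placed in width $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
Write $\M=\Fb/\Nb$, where $\Fb$ is a finite direct sum of degree shifts of free $\FI$-modules. Refine the grading of $\Fb$ by giving a generator of degree $l$ the degree $(l,0,\ldots,0)\in\Z^c$. For $0\ne v\in\Fb_n$, let $\ini(v)$ be its non-zero $\Z^c$-homogeneous component of lexicographically largest degree.

Taking $\ini$ commutes with multiplication by monomials and with the maps $\eps_*$. So the elements $\ini(v)$ with $v\in\Nb$ span a $\Z^c$-graded $\FI$-submodule $\ini(\Nb)$. In total degree $j$, the space $\ini(\Nb)_n$ is the associated graded space of a finite $S_n$-stable filtration of $[\Nb_n]_j$. Thus $\M$ and $\Fb/\ini(\Nb)$ have the same $\Z$-graded characters, and we may assume $\M\in\cM$.

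We must now set $t_1=\cdots=t_c=t$ in \eqref{eq:multigraded}, although the coefficients of the $q_J$ may have poles there. Consider the substitution
\[
\varphi\colon t_i\mapsto t\exp(w_iz),
\]
where $z$ is a new variable and $w\in\Z^c$. For general $w$, none of the finitely many denominators of these coefficients is mapped to zero. So $\varphi$ turns \eqref{eq:multigraded} into an identity in $\Q(t)((z))$. By Lemma~\ref{lem:koszul}(a), its left side is a power series in $z$ with constant term $\chi_\M(\sigma;t)$.

Likewise, $\varphi(H_J(\tb))$ is a power series in $z$. Its constant term $h_J(t)$ is the Hilbert series of $R/J$, which is a non-zero element of $\cH$. Hence
\[
\varphi(H_J(\tb))=h_J(t)\exp\Big(\sum_{r\ge1}g_{J,r}(t)z^r\Big)\quad\text{with } g_{J,r}\in\Q(t).
\]
Replacing $(t,z)$ by $(t^k,kz)$ gives $\varphi(H_J(\tb^k))$. Therefore
\[
\varphi\Big(\prod_kH_J(\tb^k)^{X_k}\Big)=\prod_kh_J(t^k)^{X_k}\cdot\exp\Big(\sum_{r\ge1}z^r\sum_kk^rg_{J,r}(t^k)X_k\Big).
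\]
The order of the pole of $\varphi(q_J)$ at $z=0$ is bounded independently of $\sigma$. Comparing the coefficients of $z^0$ gives the asserted formula.
\end{proof}

The following consequence was proved in \cite[Theorems 1.1 and 1.3]{BR} under an additional condition on the supports of the monomials of some element of $I$.

\begin{cor}\label{cor:isotypic}
Assume $\operatorname{char}K=0$. Let $I\ne0$ be a homogeneous ideal of $K[x_1,x_2,\ldots]$ that is stable under permutations of the variables, and put $\Ib_n=I\cap K[x_1,\ldots,x_n]$. For a partition $\mu$, let $m_{n,j}$ be the multiplicity of the Specht module of shape $(n-|\mu|,\mu)$ in $[K[x_1,\ldots,x_n]/\Ib_n]_j$. Then
\[
\sum_{j\ge0}\Big(\lim_{n\to\infty}m_{n,j}\Big)t^j
\]
is a rational function.
\end{cor}

\begin{proof}
Here $c=1$. By Lemma~\ref{lem:cramer} with $W=K$ and $J=0$, the $\FI$-ideal $\Ib$ contains some $\Delta_u^{\otimes k}$, where $u$ consists of distinct monomials. This element kills $\Pb/\Ib$. By Proposition~\ref{prop:torsion} and Theorem~\ref{thm:span}, only non-zero ideals $J$ are needed in \eqref{eq:multigraded}. Their series have the form $h(t)=1+t+\cdots+t^{a-1}$.

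For $n\gg0$, the character of the Specht module is a fixed polynomial in the $X_k$ \cite[Chapter I, Section 7]{Mac}. So $\sum_jm_{n,j}t^j$ is a fixed $\Q(t)$-linear combination of averages over $S_n$ of functions $\prod_k\binom{X_k}{\nu_k}h(t^k)^{X_k}$. By the exponential formula, such an average is the coefficient of $s^n$ in
\[
\prod_k\frac1{\nu_k!}\Big(\frac{s^kh(t^k)}{k}\Big)^{\nu_k}\cdot\prod_{i=0}^{a-1}\frac1{1-st^i}.
\]
As $n\to\infty$, it converges $t$-adically to the rational function obtained by deleting the factor $1/(1-s)$ and setting $s=1$.
\end{proof}

The assumption $I\ne0$ is needed. For $I=0$ and $\mu=\emptyset$, the limit is $\prod_{i\ge1}(1-t^i)^{-1}$.

\section{Betti Tables}\label{sec:betti}

The results above concern invariants that are additive in exact sequences. We now show that the height and the width of the Betti table of $\M_n$ behave less regularly. Producing periodic behavior from line bundles of finite order is an idea known from the study of linear systems and of powers of ideals (see \cite{CS,CHT}).

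Let $K=\C$, and let $Z$ be an Enriques surface with canonical bundle $\omega$. Thus $\omega$ has order two. The bundle $\mathcal O_Z$ has non-zero cohomology exactly in degree $0$, and $\omega$ has non-zero cohomology exactly in degree $2$. We write tensor products of line bundles as products. Choose a line bundle $L$ such that $L$ and $L\omega$ are very ample and the maps
\begin{equation}\label{eq:multiplication}
H^0(L^a\omega^i)\otimes H^0(L^b\omega^j)\to H^0(L^{a+b}\omega^{i+j})
\end{equation}
are surjective for all $a,b\ge1$ and all $i,j$. Each sufficiently high power of an ample bundle has these properties \cite[Example 1.2.22]{La}.

Put $R=\Sym\big(H^0(L)\oplus H^0(L\omega)\big)$, and let $c$ be its number of variables. Define graded algebras
\[
\Ab_n=\bigoplus_{\alpha\in\Z_{\ge0}^n,\ \beta\in\{0,1\}^n}H^0\big(L^{|\alpha|+|\beta|}\omega^{|\beta|}\big)\,y^\alpha z^\beta ,
\]
where $y_1,\ldots,y_n,z_1,\ldots,z_n$ are commuting variables of degree one with $z_j^2=0$. Map $\Pb_n$ to $\Ab_n$ by $f(j)\mapsto fy_j$ for $f\in H^0(L)$ and $g(j)\mapsto gz_j$ for $g\in H^0(L\omega)$. These maps are surjective by \eqref{eq:multiplication}, and they are compatible with injections of index sets. Hence their kernels form a graded $\FI$-ideal $\Ib$, that is, a chain of symmetric ideals.

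\begin{thm}\label{thm:example}
For $n\ge2$ one has
\[
\reg(\Pb_n/\Ib_n)=\begin{cases}n+1&\text{if $n$ is even},\\ n+2&\text{if $n$ is odd},\end{cases}
\]
and
\[
\pd(\Pb_n/\Ib_n)=\begin{cases}(c-1)n&\text{if $n$ is even},\\ (c-1)n-2&\text{if $n$ is odd}.\end{cases}
\]
\end{thm}

\begin{proof}
We compute the local cohomology of $\Ab_n$ at the homogeneous maximal ideal $\mathfrak m$. The variables coming from $H^0(L\omega)$ are nilpotent in $\Ab_n$. So we may work over the subring $\Sym(H^0(L)\otimes\C^n)$ of $\Pb_n$. It is the coordinate ring of the projective space in which $L\boxtimes\mathcal O(1)$ embeds $Z\times\mathbb P^{n-1}$.

Over this subring, $\Ab_n$ is the direct sum over $\beta$ of the full section modules
\[
\bigoplus_{j\in\Z}H^0\big(Z\times\mathbb P^{n-1},\ L^j\omega^{|\beta|}\boxtimes\mathcal O(j-|\beta|)\big).
\]
Thus $H^i_{\mathfrak m}(\Ab_n)=0$ for $i\le1$, and for $i\ge2$,
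\[
[H^i_{\mathfrak m}(\Ab_n)]_j=\bigoplus_\beta H^{i-1}\big(Z\times\mathbb P^{n-1},\ L^j\omega^{|\beta|}\boxtimes\mathcal O(j-|\beta|)\big).
\]

We apply the K\"unneth formula. If $j\ge|\beta|$, then either $j\ge1$ or $j=|\beta|=0$. In both cases $L^j\omega^{|\beta|}$ has no higher cohomology, by Kodaira vanishing in the first case. So these summands vanish. The summands with $-n<j-|\beta|<0$ vanish as well. What remains is
\[
[H^i_{\mathfrak m}(\Ab_n)]_j=\bigoplus_{|\beta|\ge j+n}H^{i-n}\big(Z,L^j\omega^{|\beta|}\big)\otimes H^{n-1}\big(\mathbb P^{n-1},\mathcal O(j-|\beta|)\big).
\]
There are three cases.
\begin{itemize}
\item If $j>0$, the sum is empty.
\item If $j<0$, Kodaira vanishing leaves only $i=n+2$. By Serre duality, this group is not zero for $j=-1$.
\item If $j=0$, then $\beta=(1,\ldots,1)$, and we obtain $H^{i-n}(Z,\omega^n)$. This is non-zero exactly for $i=n$ if $n$ is even, and exactly for $i=n+2$ if $n$ is odd.
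\end{itemize}

Hence $\Ab_n$ has depth $n$ for even $n$ and depth $n+2$ for odd $n$. The Auslander--Buchsbaum formula gives the projective dimension. The regularity is the largest value of $i+j$ with $[H^i_{\mathfrak m}(\Ab_n)]_j\ne0$. It equals $n+1$ for even $n$ and $n+2$ for odd $n$.
\end{proof}

Since $\reg\Ib_n=\reg(\Pb_n/\Ib_n)+1$ and $\pd\Ib_n=\pd(\Pb_n/\Ib_n)-1$, Theorem~\ref{thm:intro-example} follows. Note also that $\Pb_n/\Ib_n$ has dimension $n+2$. For $n\ge2$, it is therefore Cohen--Macaulay precisely if $n$ is odd.

\section{Concluding Remarks and Questions}\label{sec:concluding}

For $\FI$-modules we have determined the possible factors of the denominators, but not the set of all Hilbert series. The modules that realize \eqref{eq:block} use the order of $[n]$.

\begin{quest}
Which of the series in Theorem~\ref{thm:classification} are equivariant Hilbert series of finitely generated graded $\FI$-modules?
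\end{quest}

The ideal in Section~\ref{sec:betti} is not monomial, and it has $c>1$. So it does not settle the conjectures of \cite{LNNR1,LNNR2} for monomial ideals or for $c=1$. It is also compatible with the following weaker expectation.

\begin{quest}
Let $\M$ be a finitely generated graded $\FI$-module over $\Pb$ in characteristic zero, with $\M_n\ne0$ for $n\gg0$. Is there an integer $N\ge1$ such that $\reg\M_n$ and $\pd\M_n$ are eventually linear on each residue class modulo $N$?
\end{quest}

\end{document}
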